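# Correlation functions and fluctuation-dissipation relation in driven mixtures with a finite number of components

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-conserved $N$-component order parameter is quenched under a linear flow without exponential stretching, such as plane shear. Its two-time functions have so far been known only for $N=\infty$. They are obtained here at large finite $N$, in any dimension, with proven error bounds. At $T=0$ the autocorrelation and response functions differ from their $N=\infty$ forms by a relative error $O(\sqrt{\ln^3(Nt)/N})$ for all $t\le\exp(cN^{1/3})$. At $T>0$ the fluctuation-dissipation plot is established up to times growing as a power of $N$. The aging function is found in closed form. It depends only on the sizes $n_j$ of the Jordan blocks of the velocity gradient, and the Fisher-Huse exponent is $\frac14\sum_j n_j^2$.

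## I. Introduction

Glasses and coarsening systems remain out of equilibrium for as long as one can observe them. A standard way of characterizing them is to compare the integrated response $\chi$ with the autocorrelation function $D$. In equilibrium the fluctuation-dissipation theorem makes $\chi(D)$ a straight line, and departures from this line have been read in terms of an effective temperature [1].

When an external drive is also present, few exact results exist. Corberi, Gonnella, Lippiello and Zannetti [2] solved the relaxational $O(N)$ model under plane shear of rate $\gamma$, for $N=\infty$ and $d=2,3$. They found a critical temperature $T_c(\gamma)$, positive even in $d=2$. Below it the system ages with Fisher-Huse exponent $(d+2)/4$, and $\chi(D)$ has a flat part.

The steady state has since been studied by simulations at $N=2$ [3], at $N=\infty$ for other planar flows [4], and by the perturbative renormalization group [5]. Aging at finite $N$ has been treated by Gaussian closures [6,7] and, without flow, by a formal $1/N$ expansion [8]. The rigorous results on the large-$N$ dynamics that we know of [9,10] concern undriven systems, either on a fixed time interval or in a steady state at large mass or high temperature.

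It has therefore remained open how long a system with finite $N$ follows the aging solution. A direct Gronwall estimate reaches only $t\sim\ln N$. The obstacle is physical, since coarsening amplifies a small uniform perturbation by a power of $t$, and fluctuations of order $N^{-1/2}$ are always present.

In this paper we obtain three results.

1. At $T=0$ the correlation and response functions are determined with vanishing *relative* error whenever $\ln t\ll N^{1/3}$, Eqs. (25) and (29). To our knowledge this is new even without flow.
2. At every $T>0$, $D$ and $\chi$ are determined up to times algebraic in $N$, Eqs. (20) and (27). For plane shear the range is $t\ll(N/\ln N)^{2/(d+4)}$.
3. The aging solution of Ref. [2] is extended to every dimension and every velocity gradient with purely imaginary spectrum, Eqs. (21) and (22). The first two results hold in the same generality.

The limit $t\to\infty$ at fixed $N$ is not settled here.

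Section II introduces the model, and Sec. III solves it for $N=\infty$. Section IV develops the estimates at finite $N$. They are applied to the autocorrelation function in Sec. V, to the response in Sec. VI and to their relation in Sec. VII. Section VIII concludes, and four appendices contain the remaining proofs.

## II. The model

We use the Ginzburg-Landau model of Ref. [2], in units such that $\Gamma=g=-r=1$. The field $u=\vec\varphi/\sqrt N$, defined on $\mathbb R^d$, obeys
$$
\mathcal Lu=\sigma u+\eta,\qquad \sigma=1-|u|^2,\qquad \mathcal L=\partial_t+(Ax)\cdot\nabla-\nabla^2 .\tag{1}
$$
The real matrix $A$ has all its eigenvalues on the imaginary axis. Plane shear is $Ax=\gamma x_2\vec e_1$, and $A=0$ is allowed. The initial condition and the noise are independent centered Gaussian fields with
$$
\langle u^\alpha(x,0)u^\beta(x',0)\rangle=\frac{\Delta_0}{N}\delta_{\alpha\beta}Q(x-x'),\qquad
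\langle\eta^\alpha(x,t)\eta^\beta(x',t')\rangle=\frac{2T}{N}\delta_{\alpha\beta}Q(x-x')\delta(t-t').\tag{2}
$$
Here $\Delta_0>0$ and $Q=\kappa*\kappa$, where $\kappa$ has Fourier transform $e^{-\tau_Mk^2}$. With $\tau_M=1/(2\Lambda^2)$, this cutoff gives exactly the self-consistency equation of Ref. [2]. The statistics are invariant under the translations $u(x,t)\to u(x+e^{At}x_0,t)$.

For $t\ge t'$ we study
$$
\mathcal C_N(x;t,t')=\langle u(x,t)\cdot u(0,t')\rangle,\qquad D_N(t,t')=\mathcal C_N(0;t,t').
$$
If a field $h$ is added to the right-hand side of Eq. (1), the response of one sample and the integrated response are
$$
R_N(t,t')=\frac1N\sum_\alpha\int dx'\,Q(x')\frac{\delta u^\alpha(0,t)}{\delta h^\alpha(x',t')},\qquad
\chi_N(t,t_w)=\int_{t_w}^t\langle R_N(t,t')\rangle\,dt'.\tag{3}
$$

Throughout, $N$ is large, $t_*\ge1$ is the largest time considered, and
$$
\ell=\ln(Nt_*),\qquad \epsilon=\sqrt{\ell/N}.
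$$
We fix any $p\ge d^2+2$. The positive constants $C,c$, and those implied by $O(\cdot)$, may depend on $d,A,T,\Delta_0,\tau_M,p$. They never depend on $N$ or $t_*$.

## III. Solution for $N=\infty$

The propagator of $\mathcal L$ is $P_th(x)=\mathbf E\,h(X_t)$. Here $\mathbf E$ averages over the tracer path $dX_s=-AX_s\,ds+\sqrt2\,db_s$, with $X_0=x$ and $b$ a Brownian motion. The point $X_t$ is Gaussian with mean $e^{-At}x$ and covariance $2W(t)$, where
$$
W(t)=\int_0^te^{-As}e^{-A^Ts}ds .
$$
For independent tracers started at $x$ and $0$, put $f_x(t,t')=\mathbf E\,Q(X_t-X'_{t'})$. At $x=0$ this is
$$
f(t,t')=(4\pi)^{-d/2}\det[W(t)+W(t')+2\tau_M]^{-1/2},\qquad f(t)\equiv f(t,t).\tag{4}
$$

Let $n_j$ be the sizes of the complex Jordan blocks of $A$, and define the effective dimension
$$
d_e=\sum_jn_j^2 .\tag{5}
$$
Appendix A shows that $f(t)\simeq\text{const}\cdot t^{-d_e/2}$ at large times, and that for all $t>0$
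$$
0\le-\dot f/f\le\frac{C}{1+t},\qquad \sup|\nabla P_th|\le\frac{C_A}{\sqrt t}\sup|h| .\tag{6}
$$

For $N=\infty$, $u$ is replaced by the Gaussian field $\psi$ which solves $\mathcal L\psi=(1-S)\psi+\eta$, with $S(t)=\langle|\psi|^2\rangle$. In terms of $y(t)=\exp[2\int_0^t(S-1)]$,
$$
D_\infty(t,t')=\frac{\Delta_0f(t,t')+2T\int_0^{t'}y(s)f(t-s,t'-s)\,ds}{\sqrt{y(t)y(t')}},\qquad
R_\infty(t,t')=\sqrt{\frac{y(t')}{y(t)}}\,f(t-t',0).\tag{7}
$$
The condition $S(t)=D_\infty(t,t)$ gives, as in Ref. [2],
$$
\dot y=-2y+2\Delta_0f(t)+4T\int_0^tf(t-s)y(s)\,ds,\qquad y(0)=1.\tag{8}
$$
The critical temperature is
$$
T_c(A)=\Big[2\int_0^\infty f(t)\,dt\Big]^{-1},\tag{9}
$$
which is positive exactly when $d_e>2$. For $T=0$, and for $0<T<T_c$, the ratio $y/f$ tends to a positive constant (Appendix B).

## IV. Dynamical solution at finite $N$

We give $u$ and $\psi$ the same initial condition and noise, as is usual in mean-field limits [9,11]. By Appendix C we may work in a periodic box of side $L=(Nt_*)^{10d}$ carried by the flow. The error is smaller than any power of $1/(Nt_*)$. In the box, outside an event of probability $e^{-(p+1)\ell}$,
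$$
\big||\psi(x,t)|^2-S(t)\big|\le C\epsilon,\qquad|\nabla u(x,0)|\le C\qquad\text{for all }x\text{ and }t\le t_*.\tag{10}
$$

**$\mathbf{T>0}$**

Put $w=|u-\psi|^2$, $\delta=|u|^2-S$ and $\delta_0=|\psi|^2-S$. The noise cancels in $\mathcal L(u-\psi)=(1-S)(u-\psi)-\delta\,u$. Since $2u\cdot(u-\psi)=w+\delta-\delta_0$,
$$
\mathcal Lw\le2(1-S)w-\delta(\delta+w-\delta_0)\le-\frac{\dot y}{y}\,w+\frac{w^2+\delta_0^2}{2}.\tag{11}
$$
The second step maximizes over the unknown $\delta$. Take $\bar t\le t_*$. While $t\le\bar t$ and $w\le1/\bar t$, the maximum principle applied to $yw$ gives, on the event (10),
$$
w\le C\epsilon^2\Theta(t),\qquad\Theta(t)=\frac1{y(t)}\int_0^ty(s)\,ds.\tag{12}
$$
By continuity, Eq. (12) holds on all of $[0,\bar t]$ if its right-hand side stays below $1/\bar t$.

Now $S$ is bounded, because $\dot S\le2(1-S)S+2TQ(0)$. Since $f$ decreases, Eq. (7) gives $S\ge2Tf\Theta$, so $\Theta\le Ct_*^{d_e/2}$. We take $\bar t=t_*$ and use the bounded fourth moments of Appendix C off the event (10). The result is
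$$
\langle|u-\psi|^2\rangle\le\frac{C\zeta^2}{t_*}\quad\text{for }t\le t_*,\qquad\text{provided}\quad
\zeta\equiv\sqrt{\frac{\ln N}{N}}\;t_*^{(d_e+2)/4}\le c.\tag{13}
$$

**$\mathbf{T=0}$**

Equation (12) treats every error as if it fed the unstable uniform mode, so it cannot go beyond algebraic times. To do better we compare samples of the finite-$N$ system with one another.

In the box, $u(\cdot,0)=\sqrt{\Delta_0/N}\,\kappa*\xi$, where $\xi$ is a standard Gaussian vector of finitely many Fourier modes. Its norm $\|\xi\|$ is the $L^2$ norm on the box. The central fact is that the mass term is almost uniform.

*Suppose $\epsilon\ell\le c$. There is a compact, translation invariant set $\mathcal G$ of samples, of probability at least $1-e^{-p\ell}$, such that for all $\xi,\xi'\in\mathcal G$, all $x,x'$ and all $t\le t_*$,*
$$
|\sigma(x,t;\xi)-\sigma(x',t;\xi')|\le\frac{C\epsilon}{1+t},\qquad|\sigma|+|\nabla u|^2\le\frac C{1+t},\qquad|u|\ge c.\tag{14}
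$$

This is proved in Appendix D by induction on time. Here and in Sec. V we derive consequences of Eq. (14). Each of them, at time $t$, uses Eq. (14) only up to $t$, so the induction may rely on them.

Choose $\xi_0\in\mathcal G$ and put $\sigma_0(t)=\sigma(0,t;\xi_0)$ and $a(t)=\exp\int_0^t\sigma_0$. For any sample in $\mathcal G$, along any path,
$$
\exp\int_{t'}^t\sigma=\frac{a(t)}{a(t')}\,[1+O(\epsilon\ell)].\tag{15}
$$

The difference $v=u-u'$ of two solutions obeys exactly $\mathcal Lv=(\bar\sigma-2\bar u\bar u^T)v$, where $\bar u=(u+u')/2$ and $\bar\sigma=(\sigma+\sigma')/2$. Let $U_s=\bar u(X_s,t-s)$. The Feynman-Kac formula reads
$$
v(x,t)=\mathbf E\Big[e^{\int\bar\sigma}\,\Pi_{t-t'}\,v(X_{t-t'},t')\Big],\qquad
\frac{d\Pi_s}{ds}=-2\Pi_sU_sU_s^T,\quad\Pi_0=1,\tag{16}
$$
with $\bar\sigma$ integrated along the path. The $N\times N$ matrix $\Pi_s$ is a contraction, since $\Pi\Pi^T$ decreases. Setting $t'=0$ and applying the Cauchy-Schwarz inequality to the positive kernel of $P_t\kappa*$, we find on $\mathcal G$
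$$
|u(x,t;\xi)-u(x,t;\xi')|\le3a(t)\sqrt{\Delta_0f(t)/N}\;\|\xi-\xi'\|.\tag{17}
$$

With $u'=u$, Eq. (16) describes infinitesimal perturbations. In that case $\Pi$ stays close to the identity in almost all directions. Indeed $dU=-\sigma U\,ds+\sqrt2\sum_i\partial_iu\,db_i$, so Itô's formula for $m=U\cdot\Pi U$ gives
$$
dm=-2(\sigma+|U|^2)\,m\,ds+2\sum_i\partial_iu\cdot\Pi\,\partial_iu\,ds+d\mathcal M.
$$
Here $\mathcal M$ is a martingale with quadratic variation at most $8\int|U|^2|\nabla u|^2ds\le C\ell$. Because $\sigma+|U|^2=1$ and $d\,\mathrm{Tr}\,\Pi=-2m\,ds$,
$$
N-\mathrm{Tr}\,\Pi_s=m_0-m_s+2\int_0^s\sum_i\partial_iu\cdot\Pi\,\partial_iu\,ds'+\mathcal M_s.\tag{18}
$$
By Eq. (14) and the exponential martingale inequality, the right-hand side is at most $C\ell$, except on paths of probability $e^{-p\ell}$. A contraction satisfies $\|1-\Pi\|_{\rm HS}^2\le2(N-\mathrm{Tr}\,\Pi)$ in the Hilbert-Schmidt norm. Outside the exceptional paths we therefore have
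$$
N^{-1/2}\|1-\Pi_s\|_{\rm HS}\le C\epsilon.\tag{19}
$$

## V. Autocorrelation function

**$\mathbf{T>0}$**

Equation (13) and the Cauchy-Schwarz inequality give, whenever $\zeta\le c$,
$$
|D_N(t,t')-D_\infty(t,t')|\le C\zeta,\qquad t'\le t\le t_*.\tag{20}
$$
This holds above, at and below $T_c$. Below $T_c$, Appendix B shows that as $t'\to\infty$, uniformly in $\tau=t-t'$,
$$
D_\infty(t,t')=D_{st}(\tau)+M^2F(t'/t)+o(1),\qquad
D_{st}(\tau)=2T\int_0^\infty f(s+\tau,s)\,ds,\qquad M^2=1-\frac T{T_c}.\tag{21}
$$
The aging function factorizes over the Jordan blocks (Appendix A):
$$
F(z)=2^{d/2}z^{d_e/4}\prod_j\sqrt{\frac{H_{n_j}(0)}{H_{n_j}(z)}},\qquad
H_n(z)=\det\Big[\frac{1+z^{i+k-1}}{i+k-1}\Big]_{i,k=1}^n .\tag{22}
$$
The Fisher-Huse exponent is thus $\lambda=d_e/4$. In $d=3$ it is $3/4$ at rest or in an elliptic flow, $5/4$ in plane shear, and $9/4$ in the double shear $(\gamma x_2,\gamma'x_3,0)$.

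For plane shear in any dimension $d\ge2$, one has $d_e=d+2$ and
$$
F(z)=\frac{2z}{\sqrt{1+4z-6z^2+4z^3+z^4}}\Big(\frac{2\sqrt z}{1+z}\Big)^{(d-2)/2}.
$$
The expression in the preprint [2] carries an additional factor $2/(1+z)$. That factor does not affect $\lambda$, but it must be dropped, since it makes $F$ exceed 1 just below $z=1$.

**$\mathbf{T=0}$**

We use the Gaussian covariance identity [12]. For Lipschitz maps $\Phi,\Psi$ with values in $\mathbb R^N$,
$$
\langle\Phi\cdot\Psi\rangle-\langle\Phi\rangle\cdot\langle\Psi\rangle=\int_0^1ds\,\big\langle\mathrm{Tr}[\partial\Phi(\xi)\,\partial\Psi(\xi_s)^T]\big\rangle .
$$
Here $\partial$ is the Jacobian and $\xi_s=s\xi+\sqrt{1-s^2}\,\tilde\xi$, with $\tilde\xi$ an independent copy of $\xi$.

By Kirszbraun's theorem [13], the restrictions of $u(x,t)$ and $u(0,t')$ to $\mathcal G$ extend to all $\xi$ with the Lipschitz constants (17). Projecting onto a fixed ball, we obtain bounded extensions $\Phi$ and $\Psi$. Their Jacobians have Hilbert-Schmidt norms at most $Ca(t)$ and $Ca(t')$, and agree with those of $u$ almost everywhere on $\mathcal G$. Since $\langle u\rangle=0$ and $\langle|u|^4\rangle\le C$, the left-hand side of the identity equals $\mathcal C_N+O(e^{-p\ell/2})$.

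When both $\xi$ and $\xi_s$ lie in $\mathcal G$, Eq. (16) expresses the trace as an average over two independent tracers,
$$
\Delta_0\,\mathbf E\Big[e^{\int\sigma+\int\sigma'}\,\frac{\mathrm{Tr}(\Pi\,\Pi'^T)}{N}\,Q(X_t-X'_{t'})\Big].
$$
For $|x|\le\sqrt L$ the corrections due to the box are negligible. The normalized trace never exceeds 1 in modulus, and by Eq. (19) it is $1+O(\epsilon)$ outside the exceptional paths. All other factors are positive. With Eq. (15) we obtain
$$
\mathcal C_N(x;t,t')=\Delta_0a(t)a(t')\Big\{[1+O(\epsilon\ell)]f_x(t,t')+O(e^{-p\ell})\Big\}+O(e^{-p\ell/2}).\tag{23}
$$

It remains to find $a(t)$. At $x=0$ and $t=t'$, the left-hand side of Eq. (23) is $1-\sigma_0+O(\epsilon)$, and $1-\sigma_0$ is bounded below. Hence $1-\sigma_0=\Delta_0a^2f\,[1+O(\epsilon\ell)]$. For $Y=a^{-2}$ this says
$$
\dot Y=-2Y+2\Delta_0f\,[1+O(\epsilon\ell)],\qquad Y(0)=1.
$$
The source is positive, so comparison with Eq. (8) gives
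$$
a(t)=y(t)^{-1/2}[1+O(\epsilon\ell)].\tag{24}
$$

Now $f(t,t')\ge f(t)\ge ce^{-d_e\ell/2}$, $D_\infty\ge ce^{-d_e\ell/4}$ and $p\ge d_e+2$. At $x=0$ the additive errors in Eq. (23) are therefore absorbed in the relative one. We arrive at the main result: for all $0\le t'\le t\le t_*\le\exp(cN^{1/3})$,
$$
\boxed{\;\Big|\frac{D_N(t,t')}{D_\infty(t,t')}-1\Big|\le C\sqrt{\frac{\ln^3(Nt_*)}{N}}\;}\tag{25}
$$
For $|x|\le\sqrt L$ we also have
$$
|\mathcal C_N(x;t,t')-\mathcal C_\infty(x;t,t')|\le C\epsilon\ell.\tag{26}
$$

Consequently $D_N(t,t')=F(t'/t)[1+o(1)]$ when $t'\to\infty$ and $\ln t\ll N^{1/3}$. Also $D_N(t,0)$ stays between two constant multiples of $t^{-d_e/4}$ over a number of decades of order $N^{1/3}$. By the end of that range it is far smaller than any power of $1/N$. In plane shear, Eq. (26) shows that the correlation lengths grow as $\gamma t^{3/2}$ along the flow and as $t^{1/2}$ across it.

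## VI. Linear response

**$\mathbf{T>0}$**

Gaussian integration by parts gives $2T\chi_N=\langle u(0,t)\cdot Z\rangle$, with $Z=\int_{t_w}^t\eta(0,s)\,ds$. The same formula with $\psi$ gives $\chi_\infty$. Since $\langle|Z|^2\rangle\le2TQ(0)t_*$, Eq. (13) yields
$$
|\chi_N(t,t_w)-\chi_\infty(t,t_w)|\le C\zeta,\qquad t_w\le t\le t_*.\tag{27}
$$
Below $T_c$, as $t_w\to\infty$ and uniformly in $\tau=t-t_w$ (Appendix B),
$$
\chi_\infty(t,t_w)=\chi_{st}(\tau)+o(1),\qquad\chi_{st}(\tau)=\int_0^\tau f(s,0)\,ds.\tag{28}
$$

**$\mathbf{T=0}$**

By Eq. (16), $R_N=\mathbf E[e^{\int\sigma}N^{-1}\mathrm{Tr}\,\Pi_{t-t'}\,Q(X_{t-t'})]$. Take any pair of times in the range of Eq. (25). Equations (15), (19) and (24) give, with probability at least $1-2(Nt_*)^{-p}$,
$$
\Big|\frac{R_N(t,t')}{R_\infty(t,t')}-1\Big|\le C\sqrt{\frac{\ln^3(Nt_*)}{N}}.\tag{29}
$$
For large $t'$ and $t-t'$, the response of a typical sample is therefore proportional to $(t/t')^{d_e/4}(t-t')^{-d_e/2}$. We make no claim on the mean response at $T=0$, to which the exceptional samples could contribute.

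## VII. Fluctuation-dissipation relation

Equations (20) and (27) have the same small parameter. At any $T>0$, the point $(D_N,T\chi_N)$ therefore lies within $C\zeta$ of the corresponding point for $N=\infty$.

Consider $0<T<T_c(A)$. Let $N$ and $t_w$ tend to infinity together, with $t\le N^\nu$ for some $\nu<2/(d_e+2)$. Then
$$
D_N=D_{st}(\tau)+M^2F(t_w/t)+o(1),\qquad T\chi_N=T\chi_{st}(\tau)+o(1).\tag{30}
$$
In plane shear the condition is $\nu<1/3$ for $d=2$ and $\nu<2/7$ for $d=3$.

The plot has two branches. For bounded $\tau$ it follows the stationary curve $(M^2+D_{st},T\chi_{st})$, along which $D_N$ falls from 1 to $M^2$. For $\tau\to\infty$ the response has saturated, while $D_N=M^2F(t_w/t)$ goes on decreasing to zero. This second branch is flat.

Its height follows from the identity $W_A(2s)=2W_{2A}(s)$, where the subscript names the flow. By Eq. (4), $f_A(2s,0)=f_{2A}(s)$, so
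$$
T\chi_{st}(\infty)=\frac{T}{T_c(2A)}.\tag{31}
$$
The doubling of the shear rate found in Ref. [2] for the saturated response thus holds for every flow considered here.

## VIII. Conclusions

We have shown that the aging solution of the driven $O(N)$ model describes systems with finitely many components, on time scales that diverge with $N$. At $T>0$ this covers the whole fluctuation-dissipation plot. At $T=0$ the scaling laws hold with relative accuracy up to stretched-exponential times. Two facts make this possible: the mass term stays uniform to relative order $\epsilon$, and the nonlinearity changes the trace of the $N\times N$ matrix $\Pi$ by only $O(\ell)$.

We have not estimated the constants, so nothing is asserted for small values such as $N=1,2,3$. Nor are the time ranges claimed to be optimal. Some upper limit in Eq. (25) is expected, because without flow the $1/N$ expansion predicts a correction to $\lambda$ [8], which would be felt at $\ln t\sim N$. Whether order in the sheared plane survives as $t\to\infty$ at fixed $N$ and $T>0$, as simulations indicate [3], remains to be proved.

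## Appendix A: The matrix $W(t)$

The rescaling used here is known in the theory of Kolmogorov operators and in control theory [14].

Let $e_{j,i}$, with $0\le i<n_j$, be Jordan chains of $-A^T$ with eigenvalues $\mathrm i\omega_j$. Then
$$
e^{-A^Ts}e_{j,i}=e^{\mathrm i\omega_js}\Big[\frac{s^i}{i!}\,e_{j,0}+\text{lower powers of }s\Big].
$$
The eigenvectors $e_{j,0}$ with a common eigenvalue can be taken orthonormal. To achieve this, apply the Gram-Schmidt procedure in order of decreasing chain length, subtracting initial segments of longer chains from shorter ones.

Let $E_t$ be the matrix with columns $t^{-i-1/2}e_{j,i}$. Terms of $W$ with different frequencies oscillate and lose one power of $t$ on integration. Hence, uniformly for $0\le z\le1$,
$$
E_t^\dagger W(zt)E_t\to\bigoplus_j\Big[\frac{z^{i+k+1}}{i!\,k!\,(i+k+1)}\Big]_{i,k=0}^{n_j-1}.
$$
The limit is positive definite at $z=1$. Moreover $E_t^\dagger E_t\to0$ and $|\det E_t|^2\propto t^{-d_e}$. Taking determinants in Eq. (4) gives $f(t)\simeq\text{const}\cdot t^{-d_e/2}$ and, uniformly in $t\ge t'$ as $t'\to\infty$,
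$$
f(t,t')=\sqrt{f(t)f(t')}\;F(t'/t)\,[1+o(1)].\tag{A1}
$$

Similarly $E_t^\dagger\dot WE_t=O(1/t)$. Since $W\simeq t$ at small times, $\mathrm{Tr}(W^{-1}\dot W)\le C/t$ for all $t>0$. The first bound in Eq. (6) follows from $-\dot f/f=\frac12\mathrm{Tr}[(W+\tau_M)^{-1}\dot W]$. The second follows by differentiating the Gaussian kernel, which gives $|\nabla P_th|^2\le\frac12\mathrm{Tr}(W^{-1}\dot W)\sup|h|^2$.

## Appendix B: Long times at $N=\infty$

Write $G(t)=\int_0^te^{-2(t-s)}f(s)\,ds$, so that $G\simeq f/2$. Equation (8) is the renewal equation $y=y_0+\rho*y$, with $y_0=e^{-2t}+2\Delta_0G$ and $\rho=4TG$.

At $T=0$ we have $y=y_0\simeq\Delta_0f$, so $S=\Delta_0f/y$ is bounded above and below. Moreover $(\partial_t+2)(y-\Delta_0f)=-\Delta_0\dot f$, and Eq. (6) gives $|1-S|\le C/(1+t)$.

For $0<T<T_c$ we have $\int\rho=T/T_c<1$ and $y=\sum_n\rho^{*n}*y_0$. Each term divided by $f$ converges to a positive constant. It is also at most $C(n+1)^{1+d_e/2}(T/T_c)^{n-1}$, because one of its $n+1$ time intervals has length at least $t/(n+1)$. By dominated convergence, $y/f$ tends to a positive constant.

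To obtain Eq. (21), split the integral in Eq. (7) at $t'/2$.

- For $s<t'/2$, the bound $f(t_1,t_2)\le\sqrt{f(t_1)f(t_2)}$ dominates the normalized integrand by $Cy(s)$. By Eq. (A1), this part and the $\Delta_0$ term together give $c'F(t'/t)+o(1)$ for a constant $c'$.
- For $s=t'-s'>t'/2$, use $f(\tau+s',s')\le Cf(\tau+s')$. If $\tau\le t'$, the normalized integrand is at most $Cf(\tau+s')$, and this part is $D_{st}(\tau)+o(1)$. If $\tau>t'$, both this part and $D_{st}(\tau)$ are at most $Ct'f(t')\to0$.

At $t=t'$ this shows that $S\to c'+T/T_c$. Since $\dot y/y=2(S-1)$ and $y$ is asymptotically a power, the limit is 1. Hence $c'=M^2$.

Finally, $\chi_\infty=\int_0^\tau\sqrt{y(t-s)/y(t)}\,f(s,0)\,ds$. Dominated convergence applies for $s<t/2$. The remainder is at most $C\sqrt{f(t)}\int_0^t\sqrt f$, which vanishes for $d_e>2$. This proves Eq. (28).

## Appendix C: Reduction to a periodic box

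The box is defined by periodicity under the lattice $e^{At}L\mathbb Z^d$, as with Lees-Edwards boundary conditions [15]. The white noises underlying Eq. (2) are kept in the central cell and repeated periodically. At $T=0$ we also discard initial modes with $|k|>L$, whose variance is $O(e^{-\tau_ML^2})$. In the box, $\psi$ is defined with the infinite-volume $S(t)$.

In either geometry, homogeneity and Itô's formula give
$$
\frac{d}{dt}\langle|u|^4\rangle\le4\langle|u|^4-|u|^6\rangle+C\langle|u|^2\rangle ,
$$
so the fourth moments are bounded.

Let $q(x,t)$ be the mean square difference between the solutions in the two geometries. The cubic term is monotone, so $\mathcal Lq\le2q+q_\eta$, where $q_\eta$ is the variance rate of the difference of the noises. For $t\le t_*$, both $t$ and $\|e^{\pm At}\|$ are at most $L^{1/10}$.

It follows that $q(x,0)$ and $q_\eta$ are bounded everywhere and are $O(e^{-L})$ for $|x|\le L^{3/4}$. A tracer started in $|x|\le\sqrt L$ lies outside that ball with probability $O(e^{-L})$. Therefore $q\le e^{-\sqrt L}$ for $|x|\le\sqrt L$, and the same holds for $\psi$.

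This transfers Eqs. (13), (25) and (26) to infinite volume. For Eq. (29), changing $u$ to $u'$ changes $e^{\int\sigma}\Pi$ in norm by at most $3e^{t_*}\int|u-u'|(|u|+|u'|)\,ds$. The mean absolute difference of the two sample responses is thus $O(e^{-L^{1/4}})$, and Markov's inequality applies.

It remains to prove Eq. (10). At each point, $|\psi|^2$ divided by its mean is a chi-square variable with $N$ degrees of freedom, divided by $N$. A deviation $C\epsilon$ has probability at most $e^{-C'\ell}$, and $C'$ can be made as large as desired by increasing $C$.

By Kolmogorov's criterion, $\psi$ is Hölder continuous of exponent $1/3$ on the cell and on $[0,t_*]$. The Hölder constant is at most a power of $L$, outside an event of probability $e^{-(p+2)\ell}$. A union bound over a grid with polynomially many points in $L$ then gives the first inequality. The same argument gives the second.

## Appendix D: Uniformity of the mass term

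Here $T=0$, and we prove Eq. (14). By Eq. (6) and Appendix B there is a constant $B$ such that
$$
|1-S(t)|\le\frac Bt,\qquad-\frac{\Delta_0\dot f(t)}{y(s)}\le\frac B{10t}\qquad(0<s\le t).\tag{D1}
$$
Choose $\theta\le1/4$ so small that $(1+\theta)^{8B}\le2$ and $46C_A\sqrt\theta\le1/(16\sqrt B)$. Put $t_0=\max(64B,4/\theta)$ and $t_k=(1+\theta)^kt_0$ for $k\ge-1$. A constant $K$ is fixed below, and the bound $c$ on $\epsilon\ell$ is chosen last. All time intervals are cut off at $t_*$.

We construct decreasing, compact, translation invariant sets $\mathcal G_k$ whose complements have probability at most $(k+1)e^{-(p+1)\ell}$. Write "osc" for the oscillation over all $x$ and all samples in the set. On $\mathcal G_k$ we require
$$
|\sigma|\le\frac{2B}t,\quad\operatorname{osc}\sigma\le\frac{K\epsilon}t\quad(t_{-1}\le t\le t_k),\qquad
|\nabla u|^2\le\frac Bt\quad(t_0<t\le t_k).\tag{D2}
$$

*Initial stage.* Let $\mathcal G_0$ be the event (10). Equation (12) is also valid at $T=0$. With $\bar t=t_0$ it gives $|\sigma-(1-S)|\le C_0\epsilon$ for $t\le t_0$. On this interval $|u|$ is thus bounded above and below, and Duhamel's formula with Eq. (6) bounds $|\nabla u|$. So Eq. (D2) holds for $k=0$ if $K\ge2C_0t_0$ and $\epsilon$ is small.

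Now assume Eq. (D2) for some $k$. There are only $O(\ell)$ steps, so Eq. (14) holds on $\mathcal G_k$ up to $t_k$, with constants independent of $k$. Equations (17), (24) and (26) are therefore available up to $t_k$. In particular, once $\epsilon\ell$ is small, $u(x,t)$ is Lipschitz in $\xi$ on $\mathcal G_k$ with constant $4\sqrt{S(t)/N}$. This constant does not involve $K$.

*Concentration.* Put $s=t_{k-1}$. For $t_k\le t\le t_{k+1}$ we have $\theta t/4\le t-s\le2\theta t$. Define
$$
J(x,t)=|\nabla P_{t-s}u(\cdot,s)|(x).
$$
Its law does not depend on $x$. If $u$ is replaced by $\psi$, its mean square is $-\Delta_0\dot f(t)/[2y(s)]$. By Eqs. (6) and (26), the replacement changes the mean square by at most $C\epsilon\ell/(\theta t)$. The median $\bar J(t)$ satisfies $\bar J^2\le2\langle J^2\rangle$, so Eq. (D1) gives $\bar J^2\le B/(9t)$, with room to spare.

On $\mathcal G_k$, $J$ is Lipschitz in $\xi$ with a constant $\mu\le C/\sqrt{\theta tN}$. Each of the sets $\mathcal G_k\cap\{J\le\bar J\}$ and $\mathcal G_k\cap\{J\ge\bar J\}$ has probability at least $1/4$. By the Gaussian isoperimetric inequality [16], the points farther than $1+r$ from such a set have probability at most $e^{-r^2/2}$. Hence
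$$
\mathrm{Prob}\big(\mathcal G_k\cap\{|J-\bar J|>\mu(1+r)\}\big)\le2e^{-r^2/2}.
$$
Concentration restricted to a good set has been used for spin-glass dynamics in Ref. [17].

Because $t-s\ge1$ and $|u|\le2$, $J$ is Lipschitz in $(x,t)$ on the cell, with a constant at most a fixed power of $L$. We take $r=C\sqrt\ell$, use a union bound on a grid with polynomially many points in $L$, and keep $\bar J$ constant between grid times. After removing probability at most $e^{-(p+1)\ell}$,
$$
|J(x,t)-\bar J(t)|\le C_1\epsilon/\sqrt t\qquad\text{for all }x\text{ and }t_k\le t\le t_{k+1}.\tag{D3}
$$
Let $\mathcal G_{k+1}$ be the subset of $\mathcal G_k$ where Eq. (D3) holds. It is compact and translation invariant. Since $C_1$ does not depend on $K$ or $k$, we may fix $K=\max(2C_0t_0,\,32\sqrt B\,C_1)$.

*Propagation.* Suppose that, on $\mathcal G_{k+1}$, the first two bounds of Eq. (D2) hold with doubled right-hand sides up to a time $t\le t_{k+1}$. Then $|\sigma|\le1/8$ on $[s,t]$. Define $\sigma_0$ and $a$ from one reference sample in $\mathcal G_{k+1}$. For every sample,
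$$
u(t)=\frac{a(t)}{a(s)}P_{t-s}u(s)+\int_s^t\frac{a(t)}{a(t')}P_{t-t'}\big[(\sigma-\sigma_0)u\big](t')\,dt'.
$$
The ratios of $a$ are at most $(1+\theta)^{8B}\le2$, and $|(\sigma-\sigma_0)u|\le8K\epsilon/t$. Equations (6) and (D3) give, for $t\ge t_k$,
$$
\Big||\nabla u|-\frac{a(t)}{a(s)}\bar J(t)\Big|\le\big(2C_1+46C_A\sqrt\theta\,K\big)\frac\epsilon{\sqrt t}\le\frac{K\epsilon}{8\sqrt{Bt}}.
$$
The subtracted term is the same for all points and samples, and it is at most $\frac23\sqrt{B/t}$. For small $\epsilon$ it follows that
$$
|\nabla u|^2\le\frac Bt,\qquad\operatorname{osc}|\nabla u|^2\le\frac{K\epsilon}{2t}.
$$

For one sample and for a pair of samples, Eq. (1) implies
$$
\mathcal L\sigma+2(1-\sigma)\sigma=2|\nabla u|^2,
$$
$$
\mathcal L(\sigma-\sigma')+2(1-\sigma-\sigma')(\sigma-\sigma')=2\big(|\nabla u|^2-|\nabla u'|^2\big).
$$
Both damping coefficients are at least $3/2$. The sources are bounded by $2B/t$ and $K\epsilon/t$ respectively. Since $(\partial_t+\frac32)t^{-1}\ge t^{-1}$ for $t\ge2$, the maximum principle started at $t_k$ yields $|\sigma|\le2B/t$ and $|\sigma-\sigma'|\le K\epsilon/t$. Translation invariance of $\mathcal G_{k+1}$ extends the last bound to different points.

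The doubled bounds thus imply the original ones. The maxima over the compact set $\mathcal G_{k+1}$ are continuous in time, so Eq. (D2) holds up to $t_{k+1}$. This completes the induction, and the last set constructed is the set $\mathcal G$ of Eq. (14).
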